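\documentclass[a4paper,11pt]{article}
\usepackage{enumerate,amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Global dissipative solutions of the Camassa-Holm equation\\ of fractional order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geodesic equation of the right-invariant $H^s$ metric on diffeomorphisms of the line reduces to the Camassa-Holm equation when $s=1$. We prove that for every other order $1/2<s<3/2$ it has a global weak solution, satisfying the energy inequality, for every initial datum of finite energy. No sign or smallness condition is imposed, and the solutions are strong limits of multipeakons which merge when they collide. For $s<1$ they obey a nonlocal Oleinik inequality and gain Sobolev regularity. Together with the known cases, this gives a continuation past wave-breaking for the whole subcritical range in which the energy controls the velocity.
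\end{abstract}
{\bf MSC Classification 2020:} 35Q35, 35D30, 35R11, 58D05

\section{Introduction}

A model which allows waves to break should also say what happens afterwards. For the Camassa-Holm equation \cite{CH}, whose smooth solutions can develop an infinite slope in finite time \cite{CE}, this is well understood. Xin and Zhang \cite{XZ} constructed a global weak solution for every datum in $H^1(\R)$. Its energy never exceeds the initial one, and it satisfies the Oleinik condition $u_x\le C(1+1/t)$. Bressan and Constantin \cite{BC} built a semigroup of such \emph{dissipative} solutions. Their uniqueness is the subject of the work of Jamr\'oz \cite{J}, which is the starting point of the present paper, and of Grunert \cite{G}.

All of these results use one algebraic fact: along characteristics the slope solves the Riccati equation $\dot u_x=-\frac12u_x^2+(\text{bounded terms})$. We ask whether continuation past breaking depends on this fact. The natural setting for the question is the family
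\begin{equation}\label{eq}
m_t+um_x+2u_xm=0,\qquad m=Au,\qquad u(0,\cdot)=u_0,
\end{equation}
where $x\in\R$ and, with $\Lambda=(-\partial_x^2)^{1/2}$,
\begin{equation}\label{defA}
A=(1-\partial_x^2)^s\qquad\text{or}\qquad A=1+\Lambda^{2s}.
\end{equation}
For $s=1$ both choices give the Camassa-Holm equation. In general \eqref{eq} is the one-dimensional EPDiff equation \cite{HM}, which describes geodesics of a right-invariant $H^s$ metric and underlies diffeomorphic shape matching. Closely related fractional equations arise in nonlocal elasticity \cite{EEE,KO}. Smooth solutions conserve the energy
$$\|u\|^2:=\la Au,u\ra,$$
and $\|\cdot\|$ is an equivalent norm on $H^s=H^s(\R)$.

Equations of this family are locally well-posed for smooth data when $s\ge1/2$, and globally when $s>3/2$, see \cite{EK,EK2,BEK,BV}. On the circle smooth solutions are global also for $s=3/2$ \cite{BKP}. Below this order singularities appear. Peakons collide in finite time \cite{HPS}, and breakdown of smooth solutions has recently been proved for the homogeneous operator $\Lambda^{2s}$, $1\le s<3/2$, in \cite{BHPV}. For $s<3/2$, $s\ne1$, the global results known to us restrict the sign of the momentum. Ye and Yin \cite{YY} treat $s>1$ when $m_0$ has one sign, or is odd and nonnegative on $x>0$; see also the particle method of Chertock, Liu and Pendleton \cite{CLP}. For unrestricted data, even smooth ones, existence of a global solution appears to have been open.

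For smooth functions put
$$\cQ(\phi;u):=\la Au,\,u\phi_x-\phi u_x\ra .$$
If $s>1/2$, this expression extends continuously to $\phi\in H^{s+1}$, $u\in H^s$ (Lemma \ref{L_bil}).

\begin{definition}[Weak solutions]
A bounded, weakly continuous map $u:[0,\infty)\to H^s$ is a \emph{weak solution} of \eqref{eq} if for all $\phi\in H^{s+1}$ and $t\geq 0$
\begin{equation}\label{weak}
\la Au(t),\phi\ra=\la Au_0,\phi\ra+\int_0^t\cQ(\phi;u(t'))\,dt'.
\end{equation}
\end{definition}

Let $K$ be the Green function of $A$. A \emph{multipeakon} is a function $u=\sum_{i=1}^Np_iK(\cdot-q_i)$ with $q_1<\dots<q_N$. It evolves by the Hamiltonian system \cite{CH,FH}
\begin{equation}\label{ode}
\dot q_i=\sum_jp_jK(q_i-q_j),\qquad \dot p_i=-p_i\sum_{j\ne i}p_jK'(q_i-q_j).
\end{equation}
At a collision $u(t)$ converges weakly to a multipeakon with fewer peaks, from which we restart \eqref{ode}. We call the resulting global solution a \emph{sticky multipeakon} (Proposition \ref{P_sticky}). For $s=1$ these are the dissipative multipeakons of Holden and Raynaud \cite{HR}.

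\begin{definition}[Dissipative weak solutions]
A weak solution $u$ is \emph{dissipative} if there are sticky multipeakons $u^n$ such that $u^n(t)\to u(t)$ strongly in $H^s$ for $t=0$ and for almost every $t>0$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{T1}
Let $1/2<s<3/2$, $s\neq1$, and let $A$ be either operator in \eqref{defA}. For every $u_0\in H^s(\R)$ equation \eqref{eq} has a global dissipative weak solution. In fact, every sequence of sticky multipeakons with $u^n(0)\to u_0$ in $H^s$ has a subsequence which converges to such a solution, strongly in $H^s$ for almost every time.

Every dissipative weak solution satisfies
\begin{equation}\label{energy}
\|u(t)\|\le\|u(t_0)\|\quad\text{for all } t\ge t_0,\quad\text{for } t_0=0 \text{ and for almost every } t_0>0,
\end{equation}
and it coincides on $[0,T]$ with any solution in $C^1([0,T];H^{s+1})$ having the same initial datum.
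\end{theorem}

Below the Camassa-Holm order the solutions are more regular than their data.

\begin{theorem}\label{T2}
Let $1/2<s<1$. There are $C,\varepsilon>0$, depending only on $A$, such that every dissipative weak solution satisfies
\begin{equation}\label{oleinik}
\Lambda^{2s-2}\partial_xu(t,x)\le C\Big(\|u_0\|+\frac1t\Big)\qquad\text{for all } t>0\text{ and almost all } x,
\end{equation}
and, for every $\zeta\in C_c^\infty(\R)$ and $T>0$,
\begin{equation}\label{smooth}
\int_0^Tt^2\,\|\zeta u(t)\|_{H^{s+\varepsilon}}^2\,dt\le C(\zeta,T,\|u_0\|).
\end{equation}
\end{theorem}

At $s=1$ inequality \eqref{oleinik} becomes the Oleinik condition of \cite{XZ,J}. Table \ref{Tab} summarizes the resulting picture. The bound $s>1/2$ is the condition under which $H^s$ consists of continuous functions and peakons have finite energy. We do not treat $s\le1/2$, and we do not claim uniqueness after breaking, which remains open for $s\ne1$.

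\begin{table}[h!]
\centering
\begin{tabular}{|l|l|l|}
\hline
$1/2<s<1$ & weak solutions, Oleinik bound, smoothing & {\bf Theorems \ref{T1}, \ref{T2}}\\ \hline
$s=1$ & weak solutions; uniqueness & \cite{XZ,BC}; \cite{J,G}\\ \hline
$1<s<3/2$ & weak solutions & {\bf Theorem \ref{T1}}\\ \hline
$s=3/2$ & smooth solutions on the circle & \cite{BKP}\\ \hline
$s>3/2$ & strong solutions & \cite{EK2,BEK,BV}\\ \hline
\end{tabular}
\caption{Global existence for the $H^s$ geodesic equation without sign conditions.}\label{Tab}
\end{table}

The difficulty is that $\cQ(\phi;\cdot)$ is not weakly continuous. Energy which escapes to high frequencies acts on the limit as a pressure, so one must show that the defect measure, in the sense of DiPerna and Majda \cite{DM}, vanishes. For $s=1$ this is done by renormalizing the Riccati equation. We use two different substitutes.

\begin{enumerate}[i)]
\item For $s<1$ the primitive $M$ of the momentum cannot decrease at a global minimum, while small-scale energy pushes the local mean of $M$ down. Since the mean stays above the minimum, the energy below a given scale is controlled by the oscillation near that scale. Our argument at the minimum is in the spirit of the nonlocal maximum principles of \cite{Sil,CV}, although \eqref{eq} contains no diffusion. The passage to \eqref{smooth} is a version of hole filling \cite{W}.
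\item For $s>1$ we trace a hypothetical defect backwards along characteristics, a strategy suggested by \cite{Daf,J}. To each moving interval we attach an \emph{action} which is unaffected by affine compression. A defect with finite Riesz potential of order $2s-2$ would then have been present in the initial datum. A defect with infinite potential would exert a pressure too large for the limit equation. The distortion of the flow is controlled by a capacitary variant of the estimates of Crippa and De Lellis \cite{CDL}.
\end{enumerate}

\noindent Section \ref{S_peak} constructs sticky multipeakons, and Section \ref{S_low} proves the estimates for $s<1$. Section \ref{S_back} develops the tools for $s>1$, which are used in Section \ref{S_defect} to exclude defects. The two theorems are deduced in Section \ref{S_main}.

\section{Multipeakons and the weak formulation}\label{S_peak}

In this section $1/2<s<3/2$. The symbol $\mathsf A$ of $A$ is even and satisfies $\mathsf A(\xi)\asymp\la\xi\ra^{2s}$ and $|\mathsf A'(\xi)|\le C\la\xi\ra^{2s-1}$. Recall that $H^s$ is an algebra. Put
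$$\cT(\phi;f,g):=\la Af,\phi g_x\ra+\la Ag,\phi f_x\ra,\qquad\text{so that}\quad \cQ(\phi;u)=\la Au,u\phi_x\ra-\tfrac12\cT(\phi;u,u).$$

\begin{lemma}\label{L_bil}
We have $|\cT(\phi;f,g)|\le C\|\phi\|_{H^{s+1}}\|f\|\|g\|$, and hence $|\cQ(\phi;u)|\le C\|\phi\|_{H^{s+1}}\|u\|^2$. If $\chi'\in C_c^\infty$, then $\|[A,\chi]f\|_{H^{1-s}}\le C\|\chi'\|_{H^4}\|f\|$.
\end{lemma}
\begin{proof}
Up to a constant, the symbol of $\cT$ is $\eta\mathsf A(\xi)+\xi\mathsf A(\eta)$, and $\phi$ has frequency $-\xi-\eta$. If $|\xi+\eta|\le\frac12\max(|\xi|,|\eta|)$, the mean value theorem bounds the symbol by $C|\xi+\eta|\la\xi\ra^s\la\eta\ra^s$. Otherwise it is bounded by $C\la\xi+\eta\ra^{s+1}(\la\xi\ra^s+\la\eta\ra^s)$. Young's inequality and $\|\hat f\|_{L^1}\le C\|f\|$ give the first estimate. The commutator estimate follows in the same way from
$\la\xi\ra^{1-s}|\mathsf A(\xi)-\mathsf A(\eta)|\le C|\xi-\eta|\la\xi-\eta\ra^{5/2}\la\eta\ra^s$.
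\end{proof}

The kernel $K$ is even, absolutely continuous, and smooth away from $0$. It is $C^1$ if $s>1$. The Fourier transform of $xK'(x)$ is $-(\xi/\mathsf A)'$, which is integrable with integral zero, so $xK'(x)\to0$ as $x\to0$. Mollifying the momentum, we conclude that for a multipeakon and $\phi\in H^{s+1}\subset C^1$
\begin{equation}\label{Tpeak}
\cT(\phi;u,u)=\sum_{i\ne j}p_ip_j\big(\phi(q_i)-\phi(q_j)\big)K'(q_i-q_j).
\end{equation}

\begin{proposition}\label{P_sticky}
Multipeakons are dense in $H^s$. Each of them generates a sticky multipeakon, which is a global weak solution with finitely many collision times and nonincreasing energy. A sequence $u^n$ of sticky multipeakons with bounded energy has a subsequence such that
\begin{equation}\label{conv}
u^n\to u\ \text{ in } C_{loc}([0,\infty);H^{s'}_{loc})\ \text{ for all } s'<s,\qquad u^n(t)\rightharpoonup u(t)\ \text{ in } H^s\ \text{ for all } t.
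\end{equation}
\end{proposition}
\begin{proof}
A function orthogonal to all translates of $K$ in the energy product vanishes, which gives density. System \eqref{ode} conserves $\|u\|^2=\sum p_ip_jK(q_i-q_j)$, and by \eqref{Tpeak} its solutions satisfy \eqref{weak}. Hence the $q_i$ are Lipschitz, and $t\mapsto u(t)$ is Lipschitz in $H^{s-1}$, with constants depending only on the energy.

If the maximal time $t_*$ is finite, then $q_i\to q_i^*$ and $u(t)\rightharpoonup u_*$ in $H^s$. Two of the $q_i^*$ coincide, since otherwise the energy would bound the $p_i$. The distribution $Au_*\in H^{-s}$ is supported in $\{q_i^*\}$. Derivatives of Dirac masses do not belong to $H^{-s}$, so $u_*$ is a multipeakon with fewer peaks and no larger energy. We can restart at most $N-1$ times. Finally, \eqref{conv} follows from the Arzel\`a-Ascoli and Rellich theorems.
\end{proof}

\begin{lemma}\label{L_tight}
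Suppose that \eqref{conv} holds and $u^n(0)\to u_0$ in $H^s$. If $u^n(t)\to u(t)$ in $H^s_{loc}$ for some $t$, then $u^n(t)\to u(t)$ in $H^s$.
\end{lemma}
\begin{proof}
Let $\chi=\chi_1(\cdot/R)$, $R\geq 1$, where $\chi_1$ is smooth, vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. For a sticky multipeakon write $w=A^{-1}(\chi m)=\chi u+r$. Lemma \ref{L_bil} gives $\|r\|_{H^{s+1}}\le CR^{-1/2}\|u\|$. Explicitly, $r(x)=\sum_jp_jK(x-q_j)(\chi(q_j)-\chi(x))$. Differentiating $\|w\|^2=\sum\chi(q_i)\chi(q_j)p_ip_jK(q_i-q_j)$ and using \eqref{Tpeak}, we get
$$\frac12\frac d{dt}\|w\|^2=\la m,\chi'uw+\chi u(r_x+\chi'u)\ra-\frac12\cT(\chi r;u,u)\le CR^{-1/2}\|u\|^3 .$$
By weak lower semicontinuity $\|w\|$ does not jump up at collisions. Therefore $\sup_n\|\chi u^n(t)\|\to0$ as $R\to\infty$, which proves the lemma.
\end{proof}

\section{Oleinik inequality and smoothing for $s<1$}\label{S_low}

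In this section $\sigma:=1-s\in(0,1/2)$ and $u$ is a sticky multipeakon with $\|u(0)\|^2\le E$. Constants $c,C$ depend only on $A$ unless a further dependence is indicated.

The Stieltjes representations of $(1+z)^{-s}$ and $(1+z^s)^{-1}$ give, for the two operators respectively,
$$K(r)=\frac{\sin\pi s}{\pi}\int_1^\infty\frac{e^{-\lambda|r|}\,d\lambda}{(\lambda^2-1)^s},\qquad
K(r)=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{\lambda^{2s}e^{-\lambda|r|}\,d\lambda}{1+2\lambda^{2s}\cos\pi s+\lambda^{4s}}.$$
Thus $k:=-K'''$ is positive on $(0,\infty)$, and
\begin{equation}\label{kbound}
c\,r^{-2-2\sigma}\mathbf 1_{r\le1}\le k(r)\le C\,r^{-2-2\sigma}(1+r)^{-1}.
\end{equation}
Let $M(t,x):=\sum_{q_i<x}p_i$. Denote by $M_i$ its value on the gap $G_i=(q_i,q_{i+1})$, where $q_0=-\infty$ and $q_{N+1}=\infty$. Define
\begin{align*}
LM(x)&:=\int\big(M(x)-M(y)\big)K''(|x-y|)\,dy,\\
Q(x)&:=\iint_{a<x<b}\big(M(a)-M(x)\big)\big(M(b)-M(x)\big)k(b-a)\,da\,db .
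\end{align*}

\begin{lemma}\label{L_M}
Between collisions, $u_x(x)=-LM(x)$ and $\dot M_i=Q(x)$ for $x\in G_i$. In particular $M_t+um=Q$. The formula for $\dot M_i$ holds also at an endpoint $x$ of $G_i$ if $M(x)$ is read as $M_i$.
\end{lemma}
\begin{proof}
Write the increments of $M$ as sums of the $p_j$ and use $\int_r^\infty k=K''(r)$ and $\int_r^\infty K''=-K'(r)$. This gives $-LM(x)=\sum_jp_jK'(x-q_j)$ and $Q(x)=\sum_{j\le i<l}p_jp_lK'(q_l-q_j)$. The last sum equals $\sum_{j\le i}\dot p_j$ by \eqref{ode}.
\end{proof}

Since $M_x=m$, Plancherel's theorem yields
\begin{equation}\label{planch}
\|M(\cdot+h)-M\|_{L^2}\le C(1+|h|)\sqrt E,\qquad \int_{|h|<1}\frac{\|M(\cdot+h)-M\|_{L^2}^2}{|h|^{1+2\sigma}}\,dh\le CE .
\end{equation}
Fix $\sigma'$ with $\max(0,2\sigma-\frac12)<\sigma'<\sigma$ and let $p=2/(1-2\sigma')$. Then $p>2$, and the conjugate exponent satisfies $2\sigma p'<1$. Fix an even mollifier $0\le\varphi\in C_c^\infty(-1,1)$, and let a subscript $\ell\in(0,1/4]$ denote convolution with $\ell^{-1}\varphi(\cdot/\ell)$. With $f(h):=M(x+h)-M_\ell(x)$, define
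\begin{align*}
\omega(t,x)&:=\Big(\frac1\ell\int_{|h|<2\ell}|f|^p\,dh\Big)^{1/p}+\ell^{2\sigma}\int_{|h|>2\ell}\frac{|f(h)|\,dh}{|h|^{1+2\sigma}(1+|h|)},\\
\Sigma(t,x)&:=\frac12\iint_{a<x<b,\ b-a<\ell}\big(M(a)-M(b)\big)^2k(b-a)\,da\,db .
\end{align*}
These measure the oscillation at scale $\ell$ and the energy below scale $\ell$. The Sobolev-Poincar\'e inequality gives
\begin{equation}\label{sob}
\Big(\frac1\ell\int_{|h|<2\ell}|f|^p\Big)^{2/p}\le C\ell^{2\sigma'-1}\iint_{|h|,|h'|<2\ell}\frac{|f(h)-f(h')|^2}{|h-h'|^{1+2\sigma'}} .
\end{equation}
From \eqref{planch} and \eqref{sob} we get $\omega\le C(\ell)\sqrt E$.

\begin{proposition}\label{P_ric}
We have $|\partial_xu_\ell|\le C\ell^{-2\sigma}\omega$. Along every solution of $\dot X=u_\ell(t,X)$ there is a function $Z(t)\ge\max\{0,(M_\ell-M)(t,X)\}$ such that
\begin{equation}\label{ric}
\dot Z+\Sigma_\ell(t,X)+c\,\ell^{-2\sigma}Z^2\le C\ell^{-2\sigma}\omega(t,X)^2\qquad\text{for almost every } t.
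\end{equation}
It is right-continuous, locally Lipschitz between collisions, and satisfies $Z(t_*)\le\liminf_{t\uparrow t_*}Z(t)$ at each collision time $t_*$.
\end{proposition}

\begin{proof}
Rescale space by $\ell$ and time by $\ell^{2\sigma}$. This replaces $k$ by $\ell^{2+2\sigma}k(\ell\,\cdot)$ and the scale $\ell$ by $1$. The factors $1+r$ in \eqref{kbound} and $1+|h|$ in $\omega$ become $1+\ell r$ and $1+\ell|h|$. We use the coordinate $y=x-X(t)$ and write $\bar M=\int\varphi M$, $f=M-\bar M$, $\bar\Sigma=\int\varphi\Sigma$.

Split $k=k^0+k^1$ with $k^0=k\mathbf 1_{r<1}$, and put $\kappa^j(r)=\int_{|r|}^\infty k^j$. Accordingly $Q=Q^0+Q^1$ and $L=L^0+L^1$, where $L^j$ has kernel $\kappa^j$.

\medskip\noindent{\bf Part 1. The mean.}
For $-1\le y<y'\le1$ we have $u(y')-u(y)=-\int fL\mathbf 1_{[y,y']}$. Here $|L\mathbf 1_{[y,y']}(z)|\le C(|z-y|^{-2\sigma}+|z-y'|^{-2\sigma})$, and for $|z|>2$ it is bounded by a multiple of the weight in $\omega$. Since $2\sigma p'<1$,
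\begin{equation}\label{vel}
|u(y')-u(y)|\le C\omega .
\end{equation}
This proves the bound on $\partial_xu_\ell$, and shows that $|u-\dot X|\le C\omega$ on $[-1,1]$.

Let $P(y)=\iint_{a<y<b}f(a)f(b)k^1(b-a)$. For $|y|\le1$ we have $|P(y)-P(0)|\le C\omega^2$. Expanding the product in $Q^1$ gives, for such $y$,
\begin{equation}\label{far}
Q^1(y)=P(0)+f(y)^2\int_1^\infty rk(r)\,dr+O\big(\omega^2+|f(y)|\omega\big),\qquad |L^1f(y)|\le C(|f(y)|+\omega).
\end{equation}
By Lemma \ref{L_M} and an integration by parts,
$$\dot{\bar M}=\int\varphi Q-\int\varphi(u-\dot X)\,dm=\int\varphi\,(Q-fLf)+\int\varphi'f\,(u-\dot X).$$
The near part has a sign. Indeed,
$$fL^0f-\tfrac12L^0(f^2)=\frac12\iint_{a<y<b}\big[(f(a)-f(y))^2+(f(b)-f(y))^2\big]k^0(b-a)=Q^0+\Sigma .$$
The function $L^0\varphi$ is bounded and supported in $[-2,2]$, so $|\int\varphi L^0(f^2)|\le C\omega^2$. Together with \eqref{vel} and \eqref{far} this gives
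\begin{equation}\label{mean}
\dot{\bar M}\le-\bar\Sigma+P(0)+C\omega^2 .
\end{equation}

\medskip\noindent{\bf Part 2. The minimum.}
Let $\Phi(y)=(1-y^2)^{-2}$. Let $\lambda>0$ solve $\dot\lambda=C_1\omega^2-\lambda^2$, $\lambda(0)=1$, where $C_1$ will be chosen later. Put
$$d(t):=\operatorname*{ess\,sup}_{|y|<1}\big(-f(y)-\lambda\Phi(y)\big).$$
Averaging against $\varphi$ shows that $d\ge-C_0\lambda$, where $C_0=\int\varphi\Phi\ge1$.

The supremum is attained at a point $y_0$ in the closure of some gap $G_i$, with $f(y_0)$ read as $M_i-\bar M$. Between collisions the maximizers stay away from $\pm1$ locally in time, so $d$ is a locally Lipschitz maximum of $C^1$ functions. At a collision the values $M_i$ on the surviving gaps converge, so $d(t_*)\le\liminf_{t\uparrow t_*}d(t)$.

At a point of differentiability, compare $d$ with the value along a curve through $y_0$ which has velocity $u(y_0)$ there and stays in $\overline{G_i}$. If $y_0$ is an endpoint of the gap, the corresponding peak is such a curve. We obtain
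\begin{equation}\label{ddot}
\dot d=\dot{\bar M}-Q(y_0)-\dot\lambda\Phi(y_0)-\lambda\Phi'(y_0)\big(u(y_0)-\dot X\big).
\end{equation}
Set
$$r=1-|y_0|,\quad \Pi=\lambda\Phi(y_0),\quad D=-f(y_0)=d+\Pi,\quad H=|D|+\Pi,\quad F=\omega r^{-1/p}.$$
Note that $\Phi(y_0)\ge r^{-2}/4$ and $r^{-2\sigma}F^2\le\omega^2r^{-2}$.

\medskip\noindent{\bf Claim:} $Q^0(y_0)\ge3H^2-C(\omega^2r^{-2}+\lambda^2)$, with $C$ independent of $C_1$.

\medskip
Let $\Delta(h)=f(y_0+h)-f(y_0)$. Then $|\Delta(h)|\le|D|+|f(y_0+h)|$. By maximality, $\Delta(h)\ge-C\Pi|h|/r$ for almost all $|h|\le r/2$. The negative part of the integrand of $Q^0(y_0)$ contributes at most
$$C\iint_{|h|+|h'|<1}\Delta_-(h)\,|\Delta(h')|\,(|h|+|h'|)^{-2-2\sigma}\,dh\,dh'.$$
Over $|h|\le r/2$ the $h$-integral is at most $C\Pi r^{-1}\min(|h'|^{-2\sigma},r^2|h'|^{-2-2\sigma})$. By H\"older's inequality this region contributes at most $C\Pi r^{-2\sigma}(|D|+F)$. The remaining region is covered by the dyadic shells $|h|+|h'|\asymp R\ge r/2$, each contributing at most $CR^{-2\sigma}(|D|+\omega R^{-1/p})^2$. So the negative contribution is at most
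\begin{equation}\label{neg}
Cr^{-2\sigma}(H+F)^2 .
\end{equation}

If $D<\Pi/2$, then $\Pi/2<-d\le C_0\lambda$. Hence $r\ge c$ and $H\le C\lambda$, and the claim follows from \eqref{neg}. Let now $D\ge\Pi/2$, so that $H\le3D$, and let $B\ge4$ be a large constant. If $D\le BF$, the claim again follows from \eqref{neg}.

If $D>BF$, the set $\{f\le-D/2\}\cap(-2,2)$ has measure at most $\rho:=r(2/B)^p\le1/4$. Thus $\Delta\ge D/2$ on at least half of each of the intervals $(-2\rho,0)$ and $(0,2\rho)$. By \eqref{kbound} the positive part of the integrand contributes at least
$$cD^2\rho^{-2\sigma}\ge cB^{2\sigma p}r^{-2\sigma}D^2.$$
For $B$ large this exceeds the sum of \eqref{neg} and $3H^2$. The claim is proved.

\medskip
Insert \eqref{vel}--\eqref{mean} into \eqref{ddot}. The terms $P(0)$ cancel, and since $\lambda\le\Pi$,
\begin{align*}
\dot d&\le-\bar\Sigma-Q^0(y_0)+C\omega^2+C|D|\omega+C\Pi\omega/r+\lambda\Pi-C_1\omega^2\Phi(y_0)\\
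&\le-\bar\Sigma-H^2+C_2\lambda^2+(C-C_1/4)\,\omega^2r^{-2}.
\end{align*}
Choose $C_1$ so that the last term is nonpositive, and let $Z=d+(C_0+C_2)\lambda$. As $|d|\le H$, we get $\dot Z\le-\bar\Sigma-d^2-\lambda^2+C\omega^2$, which implies \eqref{ric}. Finally $Z\ge0$, and $Z\ge d+\lambda\ge-f(0)$.
\end{proof}

\begin{proposition}\label{P_low}
Sticky multipeakons satisfy \eqref{oleinik} and \eqref{smooth}, with constants independent of the number of peaks.
\end{proposition}
\begin{proof}
For $\ell=1/4$, \eqref{ric} gives $\dot Z\le-cZ^2+CE$. Hence $M_\ell-M\le C(\sqrt E+1/t)$. The difference between $M_\ell-M$ and $\Lambda^{2s-2}u_x$ is the image of $u$ under a bounded Fourier multiplier, so it is bounded in $H^s\subset L^\infty$. This proves \eqref{oleinik}.

For \eqref{smooth} let $\varrho(x)=1/\cosh x$. Let $\mathcal J$ be the Jacobian of the flow of $u_\ell$, and put $w=t^2\varrho(X)\mathcal J$. Then $\dot w\le w(2/t+C\sqrt E+C\ell^{-2\sigma}\omega)$. By \eqref{ric} and Young's inequality,
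$$\frac d{dt}(wZ)+w\Sigma_\ell\le Cw\ell^{-2\sigma}\omega^2+C\ell^{2\sigma}(1+Et^2)\varrho(X)\mathcal J .$$
Integrating over $[0,T]$ and then over the starting points of $X$, we obtain
\begin{equation}\label{int}
\int_0^T\!\!\int t^2\varrho\,\Sigma_\ell\,dx\,dt\le C\ell^{-2\sigma}\int_0^T\!\!\int t^2\varrho\,\omega^2\,dx\,dt+C(T,E)\,\ell^{2\sigma}.
\end{equation}
Define
$$G(h)^2=\int_0^T\!\!\int t^2\varrho(x)|M(x+h)-M(x)|^2\,dx\,dt,\qquad d\mathsf G=\mathbf 1_{|h|<1}\frac{G(h)^2}{|h|^{1+2\sigma}}\,dh.$$
By \eqref{planch}, $G(h)\le C(T,E)(1+|h|)$ and $\mathsf G(\R)\le C(T,E)$.

The left side of \eqref{int} is at least $c\,\mathsf G((-\ell,\ell))$. By \eqref{sob}, the first term of $\omega$ contributes to the right side at most $C\int_{|h|<4\ell}(|h|/\ell)^{2(\sigma-\sigma')}d\mathsf G$. By the inequalities of Minkowski and Cauchy-Schwarz, the second term contributes at most
$$C\ell^{2\sigma}\Big(\int_{|h|>\ell}\frac{G(h)\,dh}{|h|^{1+2\sigma}(1+|h|)}\Big)^2\le C\int_{|h|>\ell}\Big(\frac\ell{|h|}\Big)^\sigma d\mathsf G+C(T,E)\,\ell^{2\sigma}.$$
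Thus, with $\gamma=\min(\sigma,2\sigma-2\sigma')$,
$$\mathsf G((-\ell,\ell))\le C\int\min\Big(\frac{|h|}\ell,\frac\ell{|h|}\Big)^\gamma d\mathsf G+C(T,E)\,\ell^{2\sigma}.$$
Let $0<\varepsilon\le\gamma/4$ and integrate against $\ell^{-1-2\varepsilon}d\ell$ over $(\ell_1,1/4)$. For the finite quantity $S=\int\max(|h|,\ell_1)^{-2\varepsilon}d\mathsf G$ this gives
$$\frac1{2\varepsilon}\big(S-4^{2\varepsilon}\mathsf G(\R)\big)\le CS+C(T,E),$$
with $C$ independent of $\varepsilon$. Take $\varepsilon\le1/(4C)$ and let $\ell_1\to0$. Then $\int|h|^{-2\varepsilon}d\mathsf G\le C(T,E)$.

Consequently $\zeta m=\zeta M_x$ is bounded in $L^2((0,T),t^2dt;H^{\varepsilon-s})$. Since $A(\zeta u)=\zeta m+[A,\zeta]u$, Lemma \ref{L_bil} gives \eqref{smooth}.
\end{proof}

\section{Backward characteristics and the action for $s>1$}\label{S_back}

In this section and the next,
$$\alpha:=s-1\in(0,1/2),\qquad \beta:=1-2\alpha\in(0,1).$$
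We consider sticky multipeakons $u^n$ which satisfy \eqref{conv} and $u^n(0)\to u_0$ in $H^s$. We fix $T>0$, and all bounded intervals on which the action is evaluated lie in a fixed bounded set. Constants may depend on this set, on $T$ and on $\sup_n\|u^n(0)\|$.

Let $\kappa(r)=c_\alpha|r|^{-1-2\alpha}$ be the kernel for which $\Lambda^{2\alpha}v(x)=\int(v(x)-v(y))\kappa(x-y)\,dy$. Put
\begin{align*}
\Gamma[v](x)&:=\frac12\int(v(x)-v(y))^2\kappa(x-y)\,dy,\\
R[v](x)&:=\iint_{a<x<b}(v(a)-v(x))(v(b)-v(x))\,|\kappa'(b-a)|\,da\,db\\
&\phantom{:}=\Gamma[v](x)-\frac12\iint_{a<x<b}(v(a)-v(b))^2|\kappa'(b-a)|\,da\,db .
\end{align*}
Then $|R[v]|\le\Gamma[v]$ and $\int\Gamma[v]=\|\Lambda^\alpha v\|_{L^2}^2$. For $u\in H^s$ write
$$v=u_x,\qquad N=\Lambda^{2\alpha}v,\qquad g=(A-\Lambda^{2s})u,\qquad e[u]=\Gamma[v]+v^2+g^2 .$$
Thus $m=-N_x+g$, $\|g\|_{H^{2-s}}\le C\|u\|$ and $\int e[u]\le C\|u\|^2$.

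After passing to a subsequence, $\Gamma[v^n-v]\,dx\,dt$ converges vaguely to $\mu_t\,dt$, where the measures $\mu_t\ge0$ have bounded mass. Since $v^n\to v$ and $g^n\to g$ in $L^2_{loc}$, the densities $e[u^n]$ converge to $\se_t\,dt$, where
$$\se_t:=h(t,x)^2dx+\mu_t,\qquad h:=\sqrt{e[u]} .$$

\begin{lemma}\label{L_limit}
For $\phi$ of class $C^1$ in time with values in $C_c^\infty(\R)$, the limit satisfies
$$\frac d{dt}\la m,\phi\ra=\la N,\phi_{xt}+u\phi_{xx}\ra+\int R[v]\phi_x+\int g\,(\phi_t+u\phi_x-v\phi)+\frac\beta2\int\phi_x\,d\mu_t .$$
\end{lemma}
\begin{proof}
For smooth $u$, differentiating the first formula for $R$ gives $\partial_xR[v]=v_xN$. Hence
$$um_x+2u_xm=-\partial_x\big((uN)_x-R[v]\big)+(ug)_x+vg.$$
The resulting expression for $\cQ$ extends to $H^s$ by continuity, so each $u^n$ satisfies the asserted identity without the last term. Only $\int R[z^n]\phi_x$, where $z^n=v^n-v$, fails to pass to the limit directly. By the second formula for $R$,
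$$\int\phi_x\Big(R[z]-\frac\beta2\Gamma[z]\Big)=\frac{1+2\alpha}2\iint_{a<b}(z(a)-z(b))^2\kappa(b-a)\Big[\frac{\phi_x(a)+\phi_x(b)}2-\frac{\phi(b)-\phi(a)}{b-a}\Big].$$
The right side is bounded in modulus by $\int z^2w$, with a bounded weight $w$ that vanishes at infinity. It therefore tends to $0$ for $z=z^n$.
\end{proof}

Fix $\chi,\zeta,\psi\in C_c^\infty((0,1);[0,1])$ such that $\chi=1$ on $[\frac15,\frac45]$, $\zeta=1$ near $\operatorname{supp}\chi$, and $\psi=1$ on an open interval containing $\operatorname{supp}\zeta$. For $I=(a,b)$ with $l=b-a$, let $\psi_I(x)=\psi((x-a)/l)$, and let $\frac12I$ be the closed middle half of $I$. The \emph{action} of $u$ in $I$ is the Hilbertian seminorm
$$\cA_I[u]:=\big\|A^{-1}\big(\chi\cdot l^2m(a+l\,\cdot)\big)\big\| .$$

\begin{lemma}\label{L_action}
The action has the following properties.
\begin{enumerate}[i)]
\item $\cA_I[u]^2\le Cl^\beta\int\psi_I\,e[u]$ for $u\in H^s$.
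\item For fixed $u\in H^s$, the sum $\sum|I|^{-\beta}\cA_I[u]^2$ over a disjoint family tends to $0$ as $\max|I|\to0$.
\item If $f^n\rightharpoonup f$ in $H^s$ and $\Gamma[f^n_x-f_x]\to\mu$ vaguely, then $\liminf\cA_I[f^n]^2\ge c\,l^\beta\mu(\frac12I)$.
\item If $u$ is a sticky multipeakon and $a(t)<b(t)$ are $C^1$ on $[t_1,t_2]$, then
$$\cA_I[u]\Big|_{t_1}^{t_2}\le C\int_{t_1}^{t_2}\Big(\int\psi_I\,e[u]\,dx+l^{\beta-2}\big(|u(t,a)-\dot a|^2+|u(t,b)-\dot b|^2\big)\Big)dt .$$
\end{enumerate}
\end{lemma}
\begin{proof}
In iv) let $a'=\dot a$, $b'=\dot b$. In the other parts let $a'=u(a)$, $b'=u(b)$. Define
\begin{gather*}
U(y)=\frac{u(a+ly)-a'-(b'-a')y}{l},\qquad \mathfrak m(y)=l^{2s-1}m(a+ly),\qquad Z=\zeta U,\\
\mathsf N^2=l^{-\beta}\int\psi_I\,e[u]+U(0)^2+U(1)^2 .
\end{gather*}
By scaling, $\int\psi\,\Gamma[U_y]\le\mathsf N^2$. Since $\int_0^1U_y=U(1)-U(0)$, this implies
\begin{equation}\label{Ubound}
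\|U\|_{H^1(0,1)}^2+\|Z\|^2+\int_\R\frac{U_y^2\,dy}{(1+|y|)^{1+2\alpha}}\le C\mathsf N^2 .
\end{equation}
We have
$$\mathfrak m-AZ=-\partial_y\Lambda^{2\alpha}(U_y-Z_y)+l^{2s-1}g(a+ly)-(A-\Lambda^{2s})Z,$$
and $U_y-Z_y$ vanishes near $\operatorname{supp}\chi$. By \eqref{Ubound}, near $\operatorname{supp}\chi$ the distribution $\mathfrak m$ therefore agrees with
$$\mathfrak n:=AZ+\mathfrak f,\qquad\text{where }\ \|\mathfrak f\|_{L^2(\R)}\le C\mathsf N .$$
Let $w=A^{-1}(\chi\mathfrak n)$, so that $\cA_I[u]=l^\beta\|w\|$. By Lemma \ref{L_bil},
\begin{equation}\label{wr}
w=\chi Z+r,\qquad\|r\|_{H^{s+1}}\le C\mathsf N .
\end{equation}
This proves i).

If $m\in L^2$, then $l^{-\beta}\cA_I[u]^2\le l^{2s}\int_Im^2$. Hence ii) follows from i) by density.

In iii) we may assume $f=0$, since the seminorm is Hilbertian. By \eqref{wr} and Rellich's theorem the corresponding $r^n$ tend to $0$ in $H^s(0,1)$. Moreover $w^n-r^n=U^n$ on $(\frac15,\frac45)$. So $\liminf\|w^n\|^2$ dominates a multiple of the lower limit of the Gagliardo integrals of $U^n_y$ over $(\frac15,\frac45)^2$. This lower limit is at least $c\,l^{-\beta}\mu(\frac12I)$, because pairs of points at a distance bounded below do not contribute to $\mu$.

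We turn to iv). Here $l^2m(a+ly)=\sum\tilde p_i\delta_{y_i}$ with $\tilde p_i=lp_i$ and $y_i=(q_i-a)/l$. Since $K\in C^1$, system \eqref{ode} becomes $\dot y_i=U(y_i)$, $\dot{\tilde p}_i=-\tilde p_iU_y(y_i)$. The affine part of the motion has dropped out, and between collisions
\begin{equation}\label{dA}
\frac12\frac d{dt}\cA_I^2=l^{2\beta}\big(\la\mathfrak n,\chi'Zw\ra+\la Aw,Zw_y-wZ_y\ra\big).
\end{equation}
Multipeakons belong to $H^{s+1/2}$ when $s>1$, so all pairings below are dualities between $H^{1/2-s}$ and the algebra $H^{s-1/2}$. Put $G=w_y-\chi Z_y=\chi'Z+r_y$. Then $\|G\|\le C\mathsf N$ and
$$Zw_y-wZ_y=ZG-rZ_y.$$
From $Aw=\chi\mathfrak n$ we get $\la Aw,rZ_y\ra=\la\mathfrak n,rw_y\ra-\la\mathfrak n,rG\ra$. Add $\la Aw,rZ_y\ra$ to both sides and write $r=w-\chi Z$ in the last term:
$$2\la Aw,rZ_y\ra=\cT(r;Z,w)+\la\mathfrak f,rw_y\ra-\la\mathfrak n,wG\ra+\la Aw,ZG\ra .$$
By Lemma \ref{L_bil}, every term in the bracket in \eqref{dA} is now bounded by $C\mathsf N^2\|w\|$. Hence $\frac d{dt}\cA_I\le Cl^\beta\mathsf N^2$ almost everywhere. At collisions $\cA_I$ does not jump up, by weak lower semicontinuity.
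\end{proof}

The limit $u$ is bounded and continuous. For $t\le T$ let $Y_t(x)$ be its leftmost backward characteristic, that is, the smallest solution of $\dot Y=u(t,Y)$ with $Y_T=x$. It is nondecreasing in $x$. For $I=(a,b)$ put
$$I_t=(Y_t(a),Y_t(b)),\qquad l_t=|I_t|,\qquad\ell=|I|.$$
Disjoint intervals $I$ give disjoint, possibly empty, intervals $I_t$. From now on $\mu_*$ denotes a vague limit, along some subsequence, of $\Gamma[v^n(T)-v(T)]$.

\begin{lemma}[Persistence]\label{L_pers}
There is $c_0>0$ with the following property. Let $0\le t_0<T$ and $0<\sa\le\mu_*(\frac12I)$, and suppose that
\begin{equation}\label{good}
\int_{t_0}^T\se_t(I_t)\,dt\le c_0(\ell^\beta\sa)^{1/2}.
\end{equation}
Then $l_t>0$ on $[t_0,T]$, and $l_t^\beta\int\psi_{I_t}d\se_t\ge c_0\ell^\beta\sa$ for almost every $t\in[t_0,T]$. If $t_0=0$, then also $\cA_{I_0}[u_0]^2\ge c_0\ell^\beta\sa$.
\end{lemma}
\begin{proof}
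Let $t_1\ge t_0$ be such that $l_t>0$ on $[t_1,T]$. Apply Lemma \ref{L_action} iii) and iv) to $u^n$ and $I_t$. The endpoint terms tend to $0$, because $u^n\to u$ locally uniformly. If $c_0$ is small, it follows that $\cA_{I_t}[u^n(t)]^2\ge c\,\ell^\beta\sa$ on $[t_1,T]$ for all large $n$ in the subsequence.

By Lemma \ref{L_action} i) this bounds $l_t$ from below independently of $t_1$, so we may take $t_1=t_0$. The same inequality gives the second assertion in the limit. The third follows from the strong convergence of $u^n(0)$.
\end{proof}

\begin{lemma}[Virial inequality]\label{L_vir}
On a compact time interval where $l_t>0$ there is a Lipschitz function $\cB$ such that, almost everywhere,
$$|\cB|\le C\Big(l_t^{-\alpha}\int_{I_t}h+l_t\Big),\qquad \int\psi_{I_t}\,d\se_t\le\frac2\beta\dot\cB+C\int_{I_t}(1+h^2).$$
\end{lemma}
\begin{proof}
Write $I_t=(a,a+l)$, $y=(x-a)/l$ and $\Psi(y)=\int_{-\infty}^y\psi$. Let
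$$\phi=l\,\big(\Psi(y)-\Psi(x)\big),\qquad \cB=\la m,\phi\ra=\la N,\psi_{I_t}\ra+O(l).$$
Every $F\in H^1$ supported in $I_t$ satisfies
\begin{equation}\label{NF}
|\la N,F\ra|\le2\int_{I_t}\Gamma[v]^{1/2}\Gamma[F]^{1/2}.
\end{equation}
Since $\Gamma[\psi_{I_t}]\le Cl^{-2\alpha}$, the bound on $\cB$ follows.

With $U$ as in Lemma \ref{L_action} we have $U(0)=U(1)=0$, and
\begin{align*}
\phi_t+u\phi_x&=\dot l\,(\Psi(y)-\Psi(x))+l\,(\psi U)(y)-l\,u\,\psi(x),\\
\phi_{xt}+u\phi_{xx}&=(\psi'U)(y)-\dot l\,\psi(x)-l\,u\,\psi'(x).
\end{align*}
Insert these into Lemma \ref{L_limit}. By \eqref{NF} and \eqref{Ubound}, the pairing of $N$ with $(\psi'U)(y)$ is $O(\int_{I_t}h^2)$. So is $\int R[v]\psi_{I_t}$. Since $|\dot l|+l\sup_{[0,1]}|U|\le3\int_{I_t}|v|$, all other terms except $\frac\beta2\int\psi_{I_t}d\mu_t$ are $O(\int_{I_t}(1+|v|))$.
\end{proof}

The last lemma controls the distortion of the flow. We use it in two cases:
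\begin{itemize}
\item $I$ is bounded, $l_t>0$ on $[t_0,T]$, and $J_t:=l_t/\ell$;
\item $I=I_t=\R$ and $J_t:=1$.
\end{itemize}
Let $\nu$ be a finite measure on a compact set $F\subset I$. Let $r:F\to(0,1]$ be a Borel function bounded away from $0$. For $0\le H\in L^2$ define
\begin{gather*}
\Omega_t[H](x)=\int_{I_t}\big(|y-Y_t(x)|+J_tr(x)\big)^{\alpha-1}H(y)\,dy,\qquad
\mathcal I=\iint\frac{d\nu(x)\,d\nu(x')}{(|x-x'|+r(x))^\beta},\\
F_t=\Big\{x\in F:\ \int_t^T\Omega_{t'}[h(t')](x)\,dt'\le c_1\Big\}.
\end{gather*}

\begin{lemma}[Distortion]\label{L_dist}
For a suitable $c_1=c_1(\alpha)>0$ and all $t\in[t_0,T]$ the following hold.
\begin{enumerate}[i)]
\item For $x\in F_t$ and $x'\in I$,
$$\frac23\le\frac{\max\{|Y_t(x')-Y_t(x)|/J_t,\ r(x)\}}{\max\{|x'-x|,\ r(x)\}}\le\frac32 .$$
\item $\nu(F\setminus F_{t_0})\le c_1^{-1}\int_{t_0}^T\int_{F_t}\Omega_t[h]\,d\nu\,dt$.
\item $\int_{F_t}\Omega_t[H]\,d\nu\le C\|H\|_{L^2(I_t)}(J_t^{-\beta}\mathcal I)^{1/2}$.
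\end{enumerate}
\end{lemma}
\begin{proof}
Denote by $v_S$ the mean of $v$ over an interval $S$. If $S'\subset S$ and $|S|\le2|S'|$, the Cauchy-Schwarz inequality gives $|v_{S'}-v_S|\le C|S|^{\alpha-1}\int_Sh$. Summing along a doubling chain, we get for all $S'\subset S$ and $y_0\in\overline{S'}$
$$|v_{S'}-v_S|\le C\int_S(|y-y_0|+|S'|)^{\alpha-1}h(y)\,dy .$$
Here $C$ depends only on $\alpha$, so $S=\R$ is allowed, with $v_\R=0$.

Let $S'$ be the interval between $Y_t(x)$ and $Y_t(x')$. The logarithmic derivative of $|S'|/J_t$ is $v_{S'}-v_{I_t}$. Hence the logarithmic derivative of the numerator in i) is bounded in modulus by $C\Omega_t[h](x)$, which proves i).

The function $\Omega_t[h](x)$ is bounded. For $x\notin F_{t_0}$ its integral over $\{t:x\in F_t\}$ therefore equals $c_1$, and ii) follows.

For iii) apply the Cauchy-Schwarz inequality in $y$. Then use i) and the bound
$$\int(|y-Y|+\rho)^{\alpha-1}|y-Y'|^{\alpha-1}\,dy\le C(|Y-Y'|+\rho)^{-\beta},$$
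which holds because $0<\alpha<1/2$.
\end{proof}

\section{Absence of defects for $s>1$}\label{S_defect}

This section contains the main technical result for $s>1$.

\begin{theorem}\label{T_defect}
In the setting of Section \ref{S_back}, $u^n(T)\to u(T)$ in $H^s_{loc}$ for almost every $T>0$.
\end{theorem}

Let $T$ be a Lebesgue point of each of the bounded functions $t\mapsto\|(h(t)-k)_+\|_{L^2}^2$, $k\in\mathbb N$. Almost every $T$ has this property, and it implies
\begin{equation}\label{leb}
\lim_{k\to\infty}\ \lim_{\tau\to0}\ \frac1\tau\int_{T-\tau}^T\|(h(t)-k)_+\|_{L^2}^2\,dt=0 .
\end{equation}
It suffices to show that every limit $\mu_*$ at time $T$ vanishes. Consider its potential
$$V(x)=\int|x-x'|^{-\beta}\,d\mu_*(x').$$
We divide the proof into two parts.
\begin{itemize}
\item In Part 1 we use the strong convergence of the data to show $\mu_*(\{V<\infty\})=0$.
\item In Part 2 we use the virial inequality to show $\mu_*(\{V=\infty\})=0$.
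\end{itemize}

\noindent{\bf Part 1.}
Suppose $\mu_*(\{V<\infty\})>0$. By Egorov's theorem there is a compact set $S$ with $\mu_*(S)>0$ such that
$$\epsilon(\ell):=\sup_{x\in S}\int_{|x-x'|\le\ell}|x-x'|^{-\beta}\,d\mu_*(x')\to0\qquad\text{as }\ell\to0 .$$

\noindent{\bf Claim:} Let $S'\subset S$ be a Borel set with $\mu_*(S')>0$. For every small $\ell$ there are finitely many disjoint intervals $I$ of length $\ell$ such that the numbers $\sa_I:=\mu_*(S'\cap\frac12I)$ are positive, satisfy \eqref{good} with $t_0=0$, and have sum at least $\frac14\mu_*(S')$.

\medskip
The middle halves of two grids of mesh $\ell$, shifted by $\ell/2$, cover $\R$. For one of the grids, then, $\sum\sa_I\ge\frac12\mu_*(S')$. We have $\sa_I\le\epsilon(\ell)\ell^\beta$. If \eqref{good} fails for $I$, it follows that
$$\sa_I\le\epsilon(\ell)^{1/2}(\ell^\beta\sa_I)^{1/2}\le C\epsilon(\ell)^{1/2}\int_0^T\se_t(I_t)\,dt.$$
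The $I_t$ are disjoint, so these $\sa_I$ sum to at most $C\epsilon(\ell)^{1/2}$. This proves the claim.

\medskip
Apply the claim first with $S'=S$. In each selected interval use Lemma \ref{L_dist} with $F=S\cap\frac12I$, $\nu=\mu_*|_F$ and a constant $r$. Then $\mathcal I\le\epsilon(\ell)\sa_I$, and Lemma \ref{L_pers} gives $J_t^{-\beta}\sa_I\le C\se_t(I_t)$. Since $\|h\|_{L^2(I_t)}^2\le\se_t(I_t)$, parts ii) and iii) of Lemma \ref{L_dist} yield
$$\nu(F\setminus F_0)\le C\epsilon(\ell)^{1/2}\int_0^T\se_t(I_t)\,dt,$$
uniformly in $r$. The sum of the right sides over $I$ is at most $C\epsilon(\ell)^{1/2}$. Fix $\ell$ so small that this is less than $\frac14\mu_*(S)$.

The sets $F_0$ decrease as $r\downarrow0$. For at least one interval $I$ their intersection $S'$ therefore has $\mu_*(S')>0$. By Lemma \ref{L_dist} i), with $C_*=\frac32J_0$,
\begin{equation}\label{lip}
|Y_0(x')-Y_0(x)|\le C_*|x'-x|\qquad\text{for } x\in S',\ x'\in I .
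\end{equation}
Now apply the claim to this $S'$ with a length $\ell'\to0$. The selected intervals $I'$ meet $S'$ and lie in $I$, so \eqref{lip} gives $|I'_0|\le C_*\ell'$. By the last assertion of Lemma \ref{L_pers},
$$\sum_{I'}|I_0'|^{-\beta}\cA_{I_0'}[u_0]^2\ge c_0C_*^{-\beta}\sum_{I'}\sa_{I'}\ge\frac{c_0}4C_*^{-\beta}\mu_*(S').$$
The left side tends to $0$ by Lemma \ref{L_action} ii), a contradiction.

\medskip\noindent{\bf Part 2.}
Let $F\subset\{V=\infty\}$ be compact and $\nu=\mu_*|_F$. With $B(x,\rho)$ denoting the open ball, put for $j\ge0$
$$\sa_j(x)=\mu_*(B(x,2^{-j})),\qquad\theta_j(x)=2^{j\beta}\sa_j(x).$$
On $F$ we have $\sum_j\theta_j=\infty$. For $\Theta>\mu_*(\R)$ let $j(x)$ be the first index at which the partial sum exceeds $\Theta$. This function is upper semicontinuous, hence bounded on $F$. Since $\theta_{j+1}\le2\theta_j$,
\begin{equation}\label{stop}
\Theta<\sum_{j\le j(x)}\theta_j(x)\le3\Theta .
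\end{equation}
Fix $\epsilon>0$ and let
$$\tau=\epsilon\,\Theta^{-1/2},\qquad t_0=T-\tau .$$
Below, $o(1)$ refers to $\Theta\to\infty$ with $\epsilon$ fixed, and $C$ is independent of $\epsilon$ and $\Theta$.

Use Lemma \ref{L_dist} with $I=\R$ and $r(x)=2^{-j(x)}$. By \eqref{stop}, $\mathcal I\le C\Theta$. Split $h=\min(h,k)+(h-k)_+$. The first summand has $\Omega_t[\min(h,k)]\le C(k+1)$, so
$$\int_{F_t}\Omega_t[h]\,d\nu\le C(k+1)+C\Theta^{1/2}\|(h(t)-k)_+\|_{L^2}.$$
Integrate in time, let $\Theta\to\infty$ and then $k\to\infty$. By \eqref{leb} and Lemma \ref{L_dist} ii),
\begin{equation}\label{small}
\int_{t_0}^T\!\int_{F_t}\Omega_t[h]\,d\nu\,dt=o(1),\qquad\nu(F\setminus F_{t_0})=o(1).
\end{equation}

On the set of pairs $(x,j)$ with $x\in F$ and $j\le j(x)$ consider the measure $d\pi=\Theta^{-1}2^{j\beta}d\nu(x)$, summed over $j$. To each pair attach the interval $I^{x,j}=B(x,2^{1-j})$. The pulled back intervals have bounded overlap:
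\begin{equation}\label{overlap}
\int\mathbf 1_{I_t^{x,j}}(y)\,d\pi\le C\qquad\text{for all } t,y .
\end{equation}
Indeed, among the pairs with $y\in I_t^{x,j}$ choose $(x_*,j_*)$ with the largest $j_*$. Since $Y_t$ is monotone, for any other such pair $I^{x,j}$ meets $I^{x_*,j_*}$, and so $|x-x_*|<2^{2-j}$. The integral is thus at most $\Theta^{-1}\sum_{j\le j(x_*)}2^{j\beta}\mu_*(B(x_*,2^{2-j}))$, which is bounded by \eqref{stop}.

Call a pair \emph{good} if $x\in F_{t_0}$ and \eqref{good} holds for $I^{x,j}$ with $\sa=\sa_j(x)$. If \eqref{good} fails, then $\theta_j\le3\Theta$ gives $\sa_j(x)\le C\Theta^{1/2}\int_{t_0}^T\se_t(I_t^{x,j})\,dt$. By \eqref{overlap}, such pairs contribute at most $C\Theta^{1/2}\tau=C\epsilon$ to $\int\sa_j\,d\pi$. From \eqref{stop} and \eqref{small} we conclude that
\begin{equation}\label{lower}
\int_{\rm good}\sa_j\,d\pi\ge\nu(F)-C\epsilon-o(1).
\end{equation}

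For a good pair, Lemma \ref{L_dist} i) with $x'=x\pm2^{1-j}$ shows that $|I_t^{x,j}|\asymp2^{-j}$ on $[t_0,T]$. Lemma \ref{L_pers} then gives $\int\psi_{I^{x,j}_t}d\se_t\ge c\,\sa_j(x)$. Integrate Lemma \ref{L_vir} against a cutoff in time which is supported in $(t_0,T)$, takes values in $[0,1]$, has integral at least $\tau/2$ and has derivative $O(1/\tau)$. We obtain
\begin{equation}\label{each}
\sa_j(x)\le\frac C{\tau^2}\int_{t_0}^T\Big(2^{j\alpha}\int_{I_t^{x,j}}h+2^{-j}\Big)dt+\frac C\tau\int_{t_0}^T\!\int_{I_t^{x,j}}(1+h^2)\,dy\,dt .
\end{equation}
We integrate this over the good pairs. As $\alpha+\beta=1-\alpha$, for $x\in F_{t_0}$ we have
$$\sum_{j\le j(x)}2^{j\beta}\Big(2^{j\alpha}\int_{I_t^{x,j}}h+2^{-j}\Big)\le C\big(\Omega_t[h](x)+1\big).$$
Since $\tau^2\Theta=\epsilon^2$ and $F_{t_0}\subset F_t$, the first term of \eqref{each} contributes $o(1)$ by \eqref{small}.

The second term contributes $C\tau^{-1}\int_{t_0}^T\int W_t(1+h^2)\,dy\,dt$, where $W_t=\int_{\rm good}\mathbf 1_{I_t^{x,j}}\,d\pi$. We have $W_t\le C$ by \eqref{overlap}. Also $\int W_t\,dy\le C/\Theta$, because $\beta<1$. Hence
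$$\int W_t(1+h^2)\,dy\le C(1+k^2)\Theta^{-1}+C\|(h(t)-k)_+\|_{L^2}^2,$$
and by \eqref{leb} this contribution is $o(1)$ as well.

Comparison with \eqref{lower} gives $\nu(F)\le C\epsilon$. Since $\epsilon$ and $F$ were arbitrary, $\mu_*(\{V=\infty\})=0$. This completes the proof of Theorem \ref{T_defect}. \qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S_main}

\noindent{\bf Part 1. Existence.}
By Proposition \ref{P_sticky} there are sticky multipeakons with $u^n(0)\to u_0$ in $H^s$, and any such sequence has a subsequence satisfying \eqref{conv}. Along a further subsequence $u^n(t)\to u(t)$ in $H^s_{loc}$ for almost every $t$. For $s>1$ this is Theorem \ref{T_defect}. For $s<1$, interpolation between \eqref{conv} and the bound \eqref{smooth} of Proposition \ref{P_low} gives convergence in $L^2_{loc}((0,\infty);H^s_{loc})$, which suffices.

By Lemma \ref{L_tight}, $u^n(t)\to u(t)$ in $H^s$ for almost every $t$. Lemma \ref{L_bil} and dominated convergence let us pass to the limit in \eqref{weak}. Thus $u$ is a dissipative weak solution.

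\medskip\noindent{\bf Part 2. The inequalities.}
Let $u$ be any dissipative weak solution, with approximants $u^n$. These are uniformly Lipschitz in $H^{s-1}$, so $u^n(t)\rightharpoonup u(t)$ for every $t$. If $t_0$ is a time of strong convergence and $t\ge t_0$, then
$$\|u(t)\|\le\liminf\|u^n(t)\|\le\lim\|u^n(t_0)\|=\|u(t_0)\|,$$
which is \eqref{energy}. For $s<1$ the bounds of Proposition \ref{P_low} are preserved under weak limits. This proves Theorem \ref{T2}.

\medskip\noindent{\bf Part 3. Agreement with regular solutions.}
We use the standard relative energy argument. Let $U\in C^1([0,T];H^{s+1})$ solve \eqref{eq} with $U(0)=u_0$. For smooth $f$,
$$\la AU_t,f\ra=\cQ(f;U)=\cQ(U;f-U)-\cQ(U;f).$$
The two outer expressions are continuous in $f\in H^s$, so they agree on $H^s$. Taking $f=U$ shows that $\|U\|$ is constant. Taking $f=u$ and using \eqref{weak} gives $\frac d{dt}\la Au,U\ra=\cQ(U;u-U)$. By \eqref{energy} and Lemma \ref{L_bil},
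$$\|u(t)-U(t)\|^2\le-2\int_0^t\cQ(U;u-U)\,dt'\le C\int_0^t\|U\|_{H^{s+1}}\|u-U\|^2\,dt'.$$
Gronwall's inequality gives $u=U$ on $[0,T]$, and Theorem \ref{T1} is proved. \qed

\end{document}
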